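\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath}

\newenvironment{proof}{\begin{trivlist}\item[]{\it
Proof.}}{\hfill$\square$\end{trivlist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\rad}{\mathrm{rad}\,\Lambda}
\newcommand{\ex}{\mathbf{ex}}
\newcommand{\gr}{\mathrm{gr}}

\begin{document}

\title{The Hochschild cohomology of quantum cluster algebras away from roots
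of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine the Hochschild cohomology, in all degrees, of a class of quantum
cluster algebras that contains the acyclic, the Louise and the sink-recurrent
ones. The parameter may be any nonzero complex number that is not a root of
unity. These algebras are shown to be Calabi-Yau and, when the centre is
trivial, their Hochschild cohomology groups are the singular cohomology groups
of the cluster variety. We also find that their Grothendieck groups and periodic
cyclic homology are the same for all values of the parameter.
\end{abstract}

\vskip .5cm
\noindent
{\em 2020 Mathematics subject classification:}
16E40, 13F60, 16E65, 19D55, 14C30
\vskip .5cm
\noindent
{\em Key words:} Quantum cluster algebra, Hochschild cohomology, Calabi-Yau
algebra, Dennis trace, mixed Hodge structure.

\section*{Introduction}

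A recurring problem about a quantised coordinate ring is to decide whether its
Hochschild cohomology can be read off from its semiclassical limit, see, for
example, Towers, \cite{tow}. For a formal quantisation of a symplectic variety,
one obtains de Rham cohomology after inverting the parameter, as in the work of
Nest and Tsygan, \cite{nt}. Much less is known for algebras that depend on a
complex number $q$. Here, we solve the problem for the quantum cluster algebras
$\ca_q$ of Berenstein and Zelevinsky, \cite{bz}, with frozen variables inverted,
whose seeds satisfy a recursive condition that we call weakly Louise. The
condition holds for acyclic seeds, for the Louise seeds of Lam and Speyer,
\cite{ls}, and for sink-recurrent seeds; so it holds for braid varieties and
open Richardson varieties, \cite{glss,gls}.

Let $q$ be any nonzero complex number that is not a root of unity. The centre
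$Z$ of $\ca_q$ is a Laurent polynomial ring, in $c$ variables say. We prove that
$\ca_q$ is a Noetherian Calabi-Yau algebra, and that $\HH^j(\ca_q)$ is a free
$Z$-module of rank
\[
\sum_{a=0}^{c}\binom{c}{a}\dim H^{j-a}(X_0,\C),
\]
where $X_0$ is a symplectic leaf of the cluster variety $X$. In particular,
$\HH^j(\ca_q)\cong H^j(X,\C)$ when $c=0$.

The Hochschild homology of quantum tori was found by Wambst, \cite{wam}, and
quantum generalised Weyl algebras of rank one were treated by Solotar,
Su\'arez-Alvarez and Vivas, \cite{ssv}. In degree one, Launois, Lopes and
Oppong, \cite{llo}, have dealt with a large class of quantum nilpotent algebras,
and have announced an extension to quantum upper cluster algebras. The closest
earlier work is that of Liu and Liu, \cite{ll}. They consider the generic
quantum cluster algebra of a sink-recurrent seed, and use formal realisations to
relate its Hochschild (co)homology to the cohomology of the cluster variety and
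of its mirror. We claim no novelty for the generic case considered there.
However, completion treats $q$ as an indeterminate, and does not by itself
decide what happens at a given algebraic number. Jumps do occur in very similar
families: the quantum generalised Weyl algebra with defining polynomial
$(1+qy)(1+2y)$ acquires infinite global dimension at $q=2$. The main point of
the present paper is that, for the cluster algebras above, there are no
exceptional values other than roots of unity.

The idea of the proof is as follows. The Hochschild homology of $\ca_q$ changes
drastically at $q=1$, whereas its algebraic $K$-theory changes very little.
Indeed, once the higher $K$-groups of the base ring have been killed, the
$K$-theory does not depend on $q$ at all. On the other hand, for a simple
quantum torus the Dennis trace identifies this reduced $K$-theory, with complex
coefficients, with Hochschild homology. We carry both facts from quantum tori to
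$\ca_q$ through a finite sequence of Ore localisations. The steps are of two
kinds. The first is a covering by two localisations, and comes from Muller,
\cite{mul,mul2}. In the second, one variable is inverted and the torsion modules
are governed by a smaller algebra; a related calculation of $K$-groups in rank
one is due to Hodges, \cite{hod}. This leaves a question about the commutative
algebra $\ca_1$, which is answered by mixed Hodge theory.

In the last section, we finish the calculation by means of the curious Lefschetz
symmetry of Lam and Speyer. The isomorphisms obtained are additive: cup products
are not considered. Nor do we treat locally acyclic seeds that are not weakly
Louise.

\section{Localisation in quantum cluster algebras.}

This section introduces the algebras to be studied, and shows that they are
glued from algebras of a very simple form.

\subsection{Quantum seeds.}

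The notation below is fixed for the whole paper.
\begin{itemize}
\item $k$ is a commutative domain which is an algebra over $\C[t^{\pm1}]$. The
cases needed are the rings $\C[t^{\pm 1/D}]$, their union
$R:=\C[t^a\mid a\in\Q]$, and $\C_q$, the field $\C$ with $t$ acting as
$q\in\C^*$.
\item If $L$ is a lattice with an alternating form $\Lambda:L\times L\to\Z$,
then $T_k(L)$ is the quantum torus with $k$-basis $\{Y^m\mid m\in L\}$ and
product $Y^mY^{m'}=t^{\Lambda(m,m')}Y^{m+m'}$. The $Y^m$ are called monomials.
\item $\lambda_a$ and $\rho_a$ denote left and right multiplication by $a$.
\item $A^e:=A\otimes_\C A^{\mathrm{op}}$. Cohomology of varieties has complex
coefficients.
\end{itemize}

We recall some material from \cite{bz}, where our $t$ is written $q^{1/2}$. Let
$L=\Z^N$, with basis $e_1,\dots,e_N$ and coordinate functions $p_1,\dots,p_N$. A
{\em quantum seed} $\Sigma$ is given by a form $\Lambda$ on $L$, a set
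$\ex\subseteq\{1,\dots,N\}$ of mutable indices, and vectors $b_i\in L$, for
$i\in\ex$, such that
\begin{equation}\label{compat}
\Lambda(b_i,-)=d_ip_i \quad\mbox{for some integer } d_i>0.
\end{equation}
The $b_i$ are the columns of the exchange matrix. The variables of the seed are
the $x_j:=Y^{e_j}$, and those with $j\notin\ex$ are frozen. Mutation at
$i\in\ex$ produces a new seed in which $x_i$ is replaced by
\begin{equation}\label{exch}
x_i'=Y^{-e_i+[b_i]_+}+Y^{-e_i+[-b_i]_+}=(1+t^{d_i}Y^{b_i})Y^{-e_i+[-b_i]_+},
\end{equation}
where $[\ ]_+$ is the coordinatewise positive part. The quantum cluster algebra
$\ca(\Sigma)$ is generated over $\C[t^{\pm1}]$ by the variables of all seeds
mutation equivalent to $\Sigma$, together with the inverses of the frozen
variables. It is contained in the intersection $\cu(\Sigma)$ of the quantum tori
of these seeds, by \cite[Corollary 5.2]{bz}. For $S\subseteq\ex$, let $\Sigma_S$
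be the seed obtained by freezing the indices in $S$, and set
$x_S:=Y^{\sum_{i\in S}e_i}$.

The {\em quiver} of $\Sigma$ has vertex set $\ex$, and has an arrow $j\to i$
when $p_j(b_i)>0$; by (\ref{compat}), this is equivalent to $p_i(b_j)<0$. An
arrow is {\em separating} if it lies on no bi-infinite directed path. Weakly
Louise seeds are defined by induction on $|\ex|$. Say that a pair $(I,J)$ of
disjoint nonempty subsets of $\ex$ {\em splits} $\Sigma$ if each $i\in I$ is
joined to each $j\in J$ by a separating arrow, in either direction, and the
seeds $\Sigma_I$, $\Sigma_J$ and $\Sigma_{I\cup J}$ are weakly Louise. A seed is
{\em weakly Louise} if its quiver has no arrows, or if it is mutation equivalent
to a seed that is split by some pair.

An immediate induction shows that this class is closed under direct sums and
under changing the sign of the exchange matrix. Requiring $|I|=|J|=1$ throughout
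gives the Louise seeds of \cite{ls}, which include the acyclic seeds.
Sink-recurrent seeds, \cite{glss,gls}, are defined by asking that, after
mutation, there be a sink $s$, with set of neighbours $J$, such that
$\Sigma_{\{s\}}$ and $\Sigma_{\{s\}\cup J}$ are sink-recurrent. They are weakly
Louise, by induction. Indeed, the quiver of $\Sigma_J$ is that of
$\Sigma_{\{s\}\cup J}$ with an isolated vertex added; so $\Sigma_J$ is weakly
Louise, and either $J$ is empty or $(\{s\},J)$ splits $\Sigma$.

By (\ref{compat}), the radical $\rad$ lies in the span of the frozen $e_j$. Thus
the $Y^m$ with $m\in\rad$ are central units of $\ca(\Sigma)$, and are the same
for all seeds. Fix a sublattice $\Gamma\subseteq\rad$ such that
$\overline{L}:=L/\Gamma$ is torsion-free, and set
\[
A_k(\Sigma):=k\otimes_{\C[t^{\pm1}]}\ca(\Sigma)/
\langle Y^m-1\mid m\in\Gamma\rangle .
\]
When $k=\C_q$, this algebra is denoted by $\ca_q$ if $\Gamma=0$, and by
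$\overline{\ca}_q$ if $\Gamma=\rad$.

\begin{lemma}\label{ore}
Let $A$ be a $k$-subalgebra of a quantum torus. Let $\cs\subseteq A$ be a
multiplicative set of nonzero, pairwise commuting elements which is stable under
conjugation by monomials. Then $\cs$ is an Ore set in $A$. In particular, the
powers of any monomial in $A$ form an Ore set.
\end{lemma}

\begin{proof}
Let $s\in\cs$, and let $u\in A$ be a linear combination of the monomials
$w_1,\dots,w_l$. Set $s_i:=w_isw_i^{-1}$. The operators $\lambda_{s_i}-\rho_s$
commute, and the $i$th one kills $w_i$; so their product kills $u$. Expanding
the product gives $s_1\cdots s_lu\in As$. The other Ore condition is symmetric.
For a monomial $x$, take $\cs=\{t^ax^l\mid a\in\Z,\ l\geq0\}$.
\end{proof}

\subsection{Elementary algebras.}

In this subsection, $L$ is any lattice with an alternating form $\Lambda$.
Suppose given, for $1\leq i\leq n$, vectors $e_i,b_i\in L$, homomorphisms
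$p_i:L\to\Z$ and units $\kappa_i\in k$, such that (\ref{compat}) holds and
$p_i(e_j)=\delta_{ij}$, $p_i(b_j)=0$ for all $i,j$. Set
\[
x_i:=Y^{e_i},\qquad y_i:=Y^{b_i},\qquad z_i:=(1+\kappa_iy_i)x_i^{-1}.
\]
The subalgebra $A$ of $T_k(L)$ generated by the $z_i$ and by the $Y^m$ with
$p_1(m),\dots,p_n(m)\geq0$ is called an {\em elementary algebra of length $n$}.
Length zero gives a quantum torus. Note that
\begin{equation}\label{rels}
y_iY^m=t^{2d_ip_i(m)}Y^my_i,\qquad z_ix_i=1+\kappa_iy_i,\qquad
x_iz_i=1+\kappa_it^{-2d_i}y_i.
\end{equation}
For $a\in\Z$ and $m\in L$, set
\[
f_{i,a}:=\prod_{0\leq l<a}(1+\kappa_it^{2d_il}y_i),\qquad
\theta_m:=f_{1,-p_1(m)}\cdots f_{n,-p_n(m)}Y^m .
\]

\begin{lemma}\label{basis}
The $\theta_m$, for $m\in L$, form a $k$-basis of $A$.
\end{lemma}

\begin{proof}
Up to a unit of $k$, each $\theta_m$ is a product of generators of $A$, and each
generator is some $\theta_m$. The $\theta_m$ of a given degree for
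$(p_1,\dots,p_n)$ are obtained from distinct monomials on multiplying by one
nonzero element; so the $\theta_m$ are linearly independent. Their span is
stable under left multiplication by the $y_i$.

Set $a:=-p_i(m)$ and $a':=-p_i(m')$. By (\ref{rels}), when the monomials in
$\theta_m\theta_{m'}$ are moved to the right, the factors
$1+\kappa_it^{2d_il}y_i$ that appear are those with $0\leq l<a$ and those with
$a\leq l<a+a'$. These include all the factors of $f_{i,a+a'}$. Hence the span is
closed under multiplication.
\end{proof}

\begin{lemma}\label{elemreg}
If $k$ is $\C_q$ or $\C[t^{\pm1/D}]$, then $A$ is Noetherian of finite global
dimension.
\end{lemma}

\begin{proof}
By (\ref{rels}), $z_ix_i-t^{2d_i}x_iz_i=1-t^{2d_i}$, while $x_i,z_i$ commute
with $x_j,z_j$ up to powers of $t$ when $i\neq j$. The ordered products
$\prod_ix_i^{a_i}z_i^{a_i'}$, with $a_i,a_i'\geq0$, are linearly independent, as
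one sees by comparing degrees for the $p_i$ and then degrees in the $y_i$. Hence
the $x_i$ and $z_i$ generate an iterated Ore extension of $k$. The $y_i$ are
normal elements of this algebra. Inverting them gives the span $A'$ of the
$\theta_m$ with $m\in L':=\sum_i(\Z e_i+\Z b_i)$. Thus $A'$ is Noetherian of
finite global dimension.

Each coset of $L'$ contains an element killed by all the $p_i$, and the
corresponding monomial is a unit of $A$. Therefore $A$ is a crossed product
$A'*(L/L')$. The result follows from \cite[1.5.12 and 7.5.6]{mr}, since $L/L'$
is a finitely generated abelian group and $\Q\subseteq k$.
\end{proof}

Assume that $n\geq1$, and write $x,y,z,d,\kappa$ for
$x_n,y_n,z_n,d_n,\kappa_n$. Grade $A$ by $p_n$, and let $F$ be the component of
degree zero. The element $xz$ is central in $F$. Set
\[
\overline{F}:=F/xzF,\qquad P:=A/xA,
\]
and write $b_n=\ell b'$, with $\ell>0$ and $b'$ primitive in $L$.

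\begin{lemma}\label{step}
Let $k$ be $R$ or $\C_q$.
\begin{enumerate}
\item $A[x^{-1}]$ is elementary of length $n-1$, with lattice $L$.
\item $\overline{F}$ is a product of $\ell$ elementary algebras of length $n-1$,
with lattice $\ker p_n/\Z b'$. The form on this lattice is nondegenerate if
$\Lambda$ is.
\item $P$ is an $(\overline{F},A)$-bimodule. It is free on the left with basis
$\{z^a\}_{a\geq0}$, and $z^ax=(1-t^{2da})z^{a-1}$ in $P$ for $a\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part is clear from the generators.

For the second, choose a complement $L_1$ to $\Z b'$ in $\ker p_n$. By
Lemma~\ref{basis}, $F$ is free over its central subring $k[Y^{\pm b'}]$, with
basis $\{\theta_m\}_{m\in L_1}$. Every unit of $k$ has an $\ell$th root. Hence
$xz$ is a unit multiple of $\prod_\zeta(Y^{b'}-\zeta\mu)$, for some unit
$\mu\in k$, where $\zeta$ runs over the $\ell$th roots of unity. These factors
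are pairwise comaximal. Putting $Y^{b'}=\zeta\mu$ turns the above basis into the
basis of an elementary algebra with lattice $L_1$, in which the $e_i,b_i$ are
replaced by their projections and the $\kappa_i$ are multiplied by units. The
assertion about the form holds because $\ker p_n$ is the orthogonal of $b'$.

Finally, for $a\geq0$, the components of $A$ of degrees $a$ and $-a$ are $Fx^a$
and $Fz^a$. As $xF=Fx$, the right ideal $xA$ is stable under left multiplication
by $F$, contains all components of positive degree, and is equal to $(xzF)z^a$
in degree $-a$. This gives the basis of $P$. By (\ref{rels}), we have
$z^ax=(1+\kappa t^{2d(a-1)}y)z^{a-1}$, and $\kappa y=-t^{2d}$ in $\overline{F}$.
\end{proof}

\subsection{Covering by two localisations.}

We return to quantum seeds. The arguments of this subsection follow the pattern
of those of Muller, \cite{mul,mul2}. A module is called $x$-torsion if each of
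its elements is killed by a power of $x$.

\begin{lemma}\label{cover}
Suppose that $(I,J)$ splits $\Sigma$. A left or right $\ca(\Sigma)$-module which
is both $x_I$-torsion and $x_J$-torsion is zero.
\end{lemma}

\begin{proof}
Suppose that $V$ is a nonzero right module of this kind; left modules are dealt
with symmetrically. Choose $S\subseteq\ex$ maximal such that
\[
V_S:=\{v\in V\mid vx_s=0\mbox{ for all }s\in S\}
\]
is nonzero. Each $x_l$ preserves $V_S$, and acts injectively on it when
$l\notin S$. Consequently, $S$ contains some $i\in I$ and some $j\in J$.

Let $s\in S$. By (\ref{exch}), an element of the form
$x_sx_s'=t^\alpha Y^{[b_s]_+}+t^\beta Y^{[-b_s]_+}$ kills $V_S$. Each of these
two monomials kills $V_S$ if it involves a variable indexed by $S$, and is
injective on $V_S$ otherwise. Hence there is an arrow from $S$ to $s$ if and
only if there is an arrow from $s$ to $S$. The arrow joining $i$ and $j$ can
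therefore be prolonged indefinitely in both directions, a contradiction.
\end{proof}

\begin{proposition}\label{structure}
Let $\Sigma$ be weakly Louise, and set $A:=A_k(\Sigma)$.
\begin{enumerate}
\item $\ca(\Sigma)=\cu(\Sigma)$.
\item $A$ embeds in the torus $T_k(\overline{L})$ of each seed. If the quiver has
no arrows, then $A$ is elementary.
\item Suppose that $(I,J)$ splits $\Sigma$. Then $A_k(\Sigma_S)$ is equal to
$A_S:=A[x_S^{-1}]$ for $S=I,J,I\cup J$, and there is an exact sequence
\begin{equation}\label{mv}
0\longrightarrow A\longrightarrow A_I\oplus A_J\longrightarrow A_{I\cup J}
\longrightarrow0.
\end{equation}
\item If $k=\C_q$, then $A$ and $A^e$ are Noetherian of finite global dimension.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $|\ex|$, leaving $A^e$ until the end. Write $\ca$ and $\cu$
for $\ca(\Sigma)$ and $\cu(\Sigma)$.\\

\noindent$\bullet$ {\bf Step 1: quivers with no arrows.}

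The only mutable cluster variables are the $x_i$ and $x_i'$; so $\ca$ is
elementary, with $\kappa_i=t^{d_i}$, by (\ref{exch}). An element of $\cu$ can be
written uniquely as $\sum g_mY^m$, where $m$ runs over representatives of
$L/\sum\Z b_i$ and the $g_m$ are Laurent polynomials in the $y_i$. For $a>0$,
the component of $p_i$-degree $-a$ of the torus obtained by mutation at $i$ is
$T_{\C[t^{\pm1}]}(\ker p_i)z_i^a$. Hence $f_{i,-p_i(m)}$ divides $g_m$ for each
$i$. These polynomials are pairwise coprime, and so $\cu=\ca$. Since
$\theta_{m+m'}=\theta_mY^{m'}$ for $m'\in\Gamma$, Lemma~\ref{basis} shows that
$A$ is elementary with lattice $\overline{L}$. Lemma~\ref{elemreg} now
applies.\\

\noindent$\bullet$ {\bf Step 2: seeds that are split by a pair $(I,J)$.}

For $S=I,J,I\cup J$, Lemma~\ref{ore} and the inductive hypothesis give
\[
\ca(\Sigma_S)\subseteq\ca[x_S^{-1}]\subseteq\cu[x_S^{-1}]\subseteq
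\cu(\Sigma_S)=\ca(\Sigma_S).
\]
Thus $\cu/\ca$ is $x_I$-torsion and $x_J$-torsion, and is zero by
Lemma~\ref{cover}. Also, $A_k(\Sigma_S)=A\otimes_\ca\ca[x_S^{-1}]$, and this
algebra embeds in $T_k(\overline{L})$. Hence the kernel of
$A\to T_k(\overline{L})$ is $x_I$-torsion and $x_J$-torsion, and so is zero. In
particular, $A$ is a domain. The torus of any other seed is a nonzero
localisation of $A$; so $A$ embeds in that torus as well.

The complex (\ref{mv}) becomes exact on inverting either $x_I$ or $x_J$, and so
is exact by Lemma~\ref{cover}. Let $k=\C_q$. By the same lemma, an ascending
chain of one-sided ideals of $A$ stops once its extensions to $A_I$ and $A_J$
have stopped. Thus $A$ is Noetherian. The terms of (\ref{mv}) are flat on both
sides; so there is a long exact sequence which relates $\mathrm{Tor}^A_*(V,V')$
to the $\mathrm{Tor}$ groups of the localised modules over $A_I$, $A_J$ and
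$A_{I\cup J}$. Hence $A$ has finite weak dimension, and so finite global
dimension.\\

\noindent$\bullet$ {\bf Step 3: the enveloping algebra.}

Changing the signs of $\Lambda$ and of the $b_i$ replaces $A$ by
$A^{\mathrm{op}}$. By the second part, $A^e$ is the algebra attached to the
direct sum of the two seeds and to the sublattice $\Gamma\oplus\Gamma$. This
direct sum is weakly Louise; so Steps 1 and 2 apply to it.
\end{proof}

From now on, $\Sigma$ is weakly Louise. By Proposition~\ref{structure}, $\ca_q$
is the subalgebra of $T_{\C_q}(L)$ generated by the specialised cluster
variables and the inverses of the frozen ones. In particular, $\ca_1$ is the
classical cluster algebra. Further,
\[
X:=\mathrm{Spec}\,\ca_1\qquad\mbox{and}\qquad
X_0:=\mathrm{Spec}\,\overline{\ca}_1
\]
are smooth irreducible varieties, being covered by finitely many spectra of
elementary algebras. Also, $A_R(\Sigma)$ is torsion-free, and hence flat, over
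$R$.

\section{The Calabi-Yau property.}

In this section, $k=\C_q$ and {\bf $q$ is not a root of unity}. We write
$A:=A_k(\Sigma)$ and $T:=T_k(\overline{L})$, and denote the rank of
$\overline{L}$ by $\nu$. The centre of $T$ is spanned by the $Y^m$ with
$m\in\rad$, and so is also the centre of every algebra between $A$ and $T$.

For an algebra $B$, consider the bimodules $\Omega^j(B):=\Ext^j_{B^e}(B,B^e)$.
Recall that $B$ is {\em twisted Calabi-Yau of dimension $\nu$} if $B$ is a
perfect $B^e$-module, $\Omega^j(B)=0$ for $j\neq\nu$, and $\Omega^\nu(B)$ is the
bimodule $B$ twisted by an automorphism. It is {\em Calabi-Yau} if, in addition,
$\Omega^\nu(B)\cong B$. An Ore extension $B[x;\sigma,\delta]$ of a twisted
Calabi-Yau algebra, with $\sigma$ an automorphism, is twisted Calabi-Yau of
dimension one greater, \cite{lww}. For a quantum affine space, the twist is
conjugation by a monomial, \cite{lww}; so quantum tori are Calabi-Yau.

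\begin{lemma}\label{oneside}
Let $x=x_S$, with $\emptyset\neq S\subseteq\ex$. Then, for all $j$,
\[
\Omega^j(A)\otimes_AA[x^{-1}]\cong\Omega^j(A[x^{-1}])\cong
A[x^{-1}]\otimes_A\Omega^j(A).
\]
\end{lemma}

\begin{proof}
As $A^e$ is Noetherian, $\Ext^j_{A^e}(A,A^e)$ commutes with Ore localisation of
$A^e$. In particular, $\Omega^j(A[x^{-1}])$ is obtained from $\Omega^j(A)$ by
inverting $x$ on both sides.

Let $\cs\subseteq A^e$ be the multiplicative set generated by $\C^*$ and the
elements $x\otimes1-q^a\otimes x$, for $a\in\Z$. This is an Ore set, by
Lemma~\ref{ore} applied in the quantum torus $T^e$. Since $\cs^{-1}A=0$, each
element of $\Omega^j(A)$ is killed by a product of operators
$\lambda_x-q^a\rho_x$. Hence $\lambda_x\rho_x^{-1}$ acts locally finitely, and
with nonzero eigenvalues, on $\Omega^j(A)\otimes_AA[x^{-1}]$. Thus $\lambda_x$
is already bijective on this bimodule. The other side is symmetric.
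\end{proof}

\begin{lemma}\label{cyelem}
If the quiver of $\Sigma$ has no arrows, then $A$ is Calabi-Yau of dimension
$\nu$.
\end{lemma}

\begin{proof}
The algebra $A$ is elementary, and we may assume that its length $n$ is
positive. Let $T_0$ be the quantum torus of rank $\nu-n$ spanned by the frozen
monomials. Adjoin central indeterminates $h_1,\dots,h_n$ to $T$, and let $B$ be
the subalgebra generated by $T_0$, the $x_i$ and the elements
$\tilde z_i:=(h_i+\kappa_iy_i)x_i^{-1}$. We have
\[
\tilde z_ix_i-x_i\tilde z_i=\kappa_i(1-q^{-2d_i})y_i\in T_0,
\]
and all other pairs of generators commute up to scalars. The ordered products
$\prod_ix_i^{a_i}\tilde z_i^{a_i'}$ are independent over $T_0$. Hence $B$ is an
iterated Ore extension of $T_0$, and is twisted Calabi-Yau of dimension $\nu+n$.
The proof of Lemma~\ref{basis} shows that $B$ is free over $\C[h_1,\dots,h_n]$,
and that $A$ is the factor of $B$ by the central regular sequence
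$h_1-1,\dots,h_n-1$.

Rees's lemma gives $\Omega^j(A)\cong\Ext^{j+2n}_{B^e}(A,B^e)$. The right hand
side can be calculated from the Koszul complex of the $h_i-1$ on $B$. It
vanishes for $j\neq\nu$, while
\[
\Omega^\nu(A)\cong\Omega^{\nu+n}(B)\Big/\sum_i(h_i-1)\Omega^{\nu+n}(B).
\]
Thus $\Omega^\nu(A)=Aw=wA$, for an element $w$ which is a free generator on the
left.

By Lemma~\ref{oneside}, this bimodule embeds in $\Omega^\nu(T)\cong T$, and
$Tw=T$. Hence we may assume that $w$ is a monomial $Y^m$. Conjugation by $w$
preserves $A$, and sends $z_i$ to a scalar multiple of
$(1+\kappa_iq^{-2d_ip_i(m)}y_i)x_i^{-1}$. By Lemma~\ref{basis}, this element is
in $A$ only if $q^{2d_ip_i(m)}=1$; that is, only if $p_i(m)=0$. Therefore $w$ is
a unit of $A$, and $\Omega^\nu(A)\cong A$.
\end{proof}

\begin{theorem}\label{cy}
The algebra $A$ is Calabi-Yau of dimension $\nu$.
\end{theorem}

\begin{proof}
By Proposition~\ref{structure}, $A$ is a perfect $A^e$-module. By
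Lemma~\ref{cyelem} and induction, we may assume that $(I,J)$ splits $\Sigma$,
and that $A_I$, $A_J$ and $A_{I\cup J}$ are Calabi-Yau of dimension $\nu$.
Lemmas~\ref{oneside} and~\ref{cover} show that $\Omega^j(A)=0$ for $j\neq\nu$.
Tensoring (\ref{mv}) with $\Omega^\nu(A)$ gives an exact sequence of bimodules
\[
0\longrightarrow\Omega^\nu(A)\longrightarrow
\Omega^\nu(A_I)\oplus\Omega^\nu(A_J)\longrightarrow
\Omega^\nu(A_{I\cup J})\longrightarrow0.
\]
Choose central free generators $w_I$ and $w_J$ of the two middle summands. Their
images in $\Omega^\nu(A_{I\cup J})$ are central free generators, and so differ
by a central unit of $A_{I\cup J}$. Such a unit is a central unit of $A$; so we
may assume that the images are equal. Then $w:=(w_I,w_J)$ is a central element
of $\Omega^\nu(A)$. The bimodule map $a\mapsto wa$ becomes bijective on
inverting either $x_I$ or $x_J$, and so is bijective by Lemma~\ref{cover}.
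\end{proof}

\section{From $K$-theory to Hochschild homology.}

Here we compare different values of the parameter; so $q\in\C^*$ is arbitrary
again. For each $q$, choose a $\C$-algebra homomorphism $R\to\C$ with
$t\mapsto q$, and let $\cc_q$ denote the corresponding base change of an
$R$-linear dg category $\cc$.

\subsection{Reduction to quantum tori.}

A {\em localising invariant} is a functor $E$, from the $\infty$-category of
small $R$-linear dg categories up to Morita equivalence to spectra, which takes
exact sequences to fibre sequences. We write $E(A)$ for $E(\Perf A)$. Examples
are $K(\cc)$, $K(\cc_q)$, $\HH(\cc_q)$ and $\HP(\cc_q)$, where $K$ is
nonconnective $K$-theory, and Hochschild and periodic cyclic homology are taken
over $\C$. The following known facts are used.

\begin{itemize}
\item If the powers of a nonzero element $x$ of a domain $A$ form an Ore set,
then
\begin{equation}\label{loc}
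\langle A/xA\rangle\longrightarrow\Perf A\longrightarrow\Perf A[x^{-1}]
\end{equation}
is exact, where the first term is the thick subcategory generated by $A/xA$,
\cite{nr}.
\item Homotopy $K$-theory $\KH$ and, in characteristic zero, $\HP$ are
localising invariants of dg categories which are unchanged by adjoining a
polynomial variable, see \cite{tv}.
\item The map $K\to\KH$ is an equivalence on Noetherian rings of finite global
dimension, \cite{wei}, and hence on their directed unions.
\end{itemize}

Say that $E$ {\em satisfies d\'evissage} if, for each elementary algebra $A$
over $R$ of positive length, the functor $\Perf\overline{F}\to\langle P\rangle$
defined by the bimodule $P$ of Lemma~\ref{step} becomes an equivalence on
applying $E$.

\begin{lemma}\label{devissage}
The invariants $K(\cc)$, $K(\cc_q)$ and $\HP(\cc_q)$ satisfy d\'evissage. If $q$
is not a root of unity, then so does $\HH(\cc_q)$.
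\end{lemma}

\begin{proof}
The objects $A$, $\overline{F}$ and $P$ are free over $R$, and specialise to the
corresponding objects over $\C_q$. Thus we may work over $k$, where $k$ is $R$
or $\C_q$. We have $\langle P\rangle\simeq\Perf\,\ce$, where $\ce$ is the dg
algebra of endomorphisms of the graded resolution $\lambda_x:A\to A$ of $P$.
Give $\ce$ a second grading, called weight, by the negative of the $p_n$-degree.

The cohomology of $\ce$ is that of the complex $\rho_x:P\to P$. By
Lemma~\ref{step}, this complex is zero in negative weights, is $\overline{F}$ in
weight zero, and is
\[
1-t^{2da}:\overline{F}\longrightarrow\overline{F}
\]
in weight $a>0$. Hence we may replace $\ce$ by its subalgebra of nonnegative
weights, and the functor in question is then induced by the inclusion
$\ce_0\to\ce$ of the part of weight zero.

If $k=\C_q$ and $q$ is not a root of unity, this inclusion is a
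quasi-isomorphism. This proves the last assertion. In general, there is a
homomorphism $\ce\to\ce[s]$ which multiplies elements of weight $a$ by $s^a$. It
gives the identity at $s=1$, and the projection onto $\ce_0$ at $s=0$. Hence the
inclusion induces an equivalence on $\KH$, and also on $\HP$ when $k=\C_q$.
Finally, $K$ and $\KH$ agree on $A$, $A[x^{-1}]$ and $\overline{F}$, by
Lemmas~\ref{elemreg} and~\ref{step}; so they agree on $\langle P\rangle$, by
(\ref{loc}).
\end{proof}

\begin{proposition}\label{reduction}
Let $\eta:E\to E'$ be a natural transformation between localising invariants
that satisfy d\'evissage. If $\eta$ is an equivalence on all quantum tori over
$R$, then it is an equivalence on $A_R(\Sigma)$. When $\Gamma=\rad$, it is enough
to assume this for tori with nondegenerate form.
\end{proposition}

\begin{proof}
For an elementary algebra $A$ of positive length, (\ref{loc}) gives a fibre
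sequence
\[
E(\overline{F})\longrightarrow E(A)\longrightarrow E(A[x^{-1}]),
\]
which $\eta$ maps to the corresponding sequence for $E'$. Localising invariants
preserve finite products. By Lemma~\ref{step} and induction on the length,
$\eta$ is an equivalence on all elementary algebras or, under the weaker
hypothesis, on those with nondegenerate form. This deals with quivers that have
no arrows.

Now let $A:=A_R(\Sigma)$, suppose that $(I,J)$ splits $\Sigma$, and set
$V:=A/x_IA$. Tensoring (\ref{mv}) with $V$ shows that
$V\to V\otimes_AA_J=A_J/x_IA_J$ is bijective. Hence
\[
\mathrm{RHom}_A(V,V)\simeq\mathrm{RHom}_A(V,V\otimes_AA_J)\simeq
\mathrm{RHom}_{A_J}(V\otimes_AA_J,V\otimes_AA_J),
\]
and so $\langle A/x_IA\rangle\to\langle A_J/x_IA_J\rangle$ is an equivalence. By
(\ref{loc}), $E(A)$ is the homotopy fibre product of $E(A_I)$ and $E(A_J)$ over
$E(A_{I\cup J})$, and the same is true of $E'$. The result follows by induction
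on $|\ex|$.
\end{proof}

\subsection{Three comparison maps.}

The commutative ring spectra $K(R)$ and $K(\C)$ are connective, with $\pi_0=\Z$;
so they have canonical ring maps to $\Z$. Using derived tensor products, set
\[
M(\cc):=K(\cc)\otimes_{K(R)}\Z,\qquad M_q(\cc):=K(\cc_q)\otimes_{K(\C)}\Z .
\]
These are localising invariants, and they satisfy d\'evissage by
Lemma~\ref{devissage}.

The Dennis trace $K\to\HH$ and its lift $K\to\HC^-$ to negative cyclic homology
are lax symmetric monoidal, \cite{bgt,ct}. The ring $\HC^-(\C)=\C[[u]]$, where
$u$ has degree $-2$, has no homotopy in positive degrees. Hence the ring map
$K(\C)\to\HC^-(\C)$ factors through $\Z$. Base change and the two traces
therefore induce natural transformations
\[
\begin{array}{l}
\mathrm{sp}:M(\cc)\longrightarrow M_q(\cc),\\[1mm]
\mathrm{tr}:M_q(\cc)\otimes_\Z\C\longrightarrow\HH(\cc_q),\\[1mm]
\mathrm{ch}:M_q(\cc)\otimes_\Z\HP(\C)\longrightarrow\HP(\cc_q).
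\end{array}
\]

\begin{lemma}\label{tori}
The maps $\mathrm{sp}$ and $\mathrm{ch}$ are equivalences on every quantum torus
$T=T_R(L)$. If the form is nondegenerate and $q$ is not a root of unity, then so
is $\mathrm{tr}$.
\end{lemma}

\begin{proof}
The Hochschild complex of $T_q$ is graded by $L$, and Connes' operator preserves
this grading. A subscript $(0)$ will denote the summand of degree $0\in L$. We
prove by induction on the rank that $M_q(T)$ is a perfect complex of abelian
groups, and that both $\mathrm{sp}$ and the composite
\begin{equation}\label{trzero}
M_q(T)\otimes\C\longrightarrow\HH(T_q)\longrightarrow\HH(T_q)_{(0)}
\end{equation}
are equivalences. This is clear in rank zero.

Write $T=T'[x^{\pm1};\sigma]$, with $T'$ a quantum torus. As $\sigma$ becomes
inner in $T$, there is an assembly map $E(T')_{h\Z}\to E(T)$ from the homotopy
orbits of $\sigma$, and this map is natural in the invariant $E$. For $K$-theory,
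over $R$ or over $\C_q$, it is an equivalence by the twisted fundamental theorem
for regular rings, \cite{gra}. Hence it is an equivalence for $M$ and $M_q$. For
Hochschild homology, it respects the gradings and is an equivalence onto the
summand of degree zero in $x$, by the decomposition for crossed products,
\cite{gj}. Thus, the two maps for $T$ are obtained from those for $T'$ by taking
homotopy orbits. This completes the induction.

Conjugation by $Y^{m'}$ acts trivially on Hochschild homology, and acts by
$q^{2\Lambda(m',m)}$ on the summand of degree $m$. If $\Lambda$ is nondegenerate
and $q$ is not a root of unity, all summands with $m\neq0$ therefore vanish; so
$\mathrm{tr}$ is an equivalence.

Now let $\Lambda$ and $q$ be arbitrary. The map
$M_q(T)\otimes\C[[u]]\to\HC^-(T_q)_{(0)}$ of $u$-complete modules reduces to
(\ref{trzero}) modulo $u$, and so is an equivalence. Choose an injective
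homomorphism $\phi:L\to\C$. The derivation $Y^m\mapsto\phi(m)Y^m$ acts invertibly
on the sum of the summands of nonzero degree. As derivations act as zero on
periodic cyclic homology, \cite{goo}, we have $\HP(T_q)=\HP(T_q)_{(0)}$.
Inverting $u$ shows that $\mathrm{ch}$ is an equivalence.
\end{proof}

Combining Lemmas~\ref{devissage} and~\ref{tori} with
Proposition~\ref{reduction} gives the main result of this section.

\begin{theorem}\label{compare}
On $A_R(\Sigma)$, the maps $\mathrm{sp}$ and $\mathrm{ch}$ are equivalences for
every $q\in\C^*$. If $\Gamma=\rad$ and $q$ is not a root of unity, then so is
$\mathrm{tr}$; and hence
\[
\HH(\overline{\ca}_q)\simeq M(A_R(\Sigma))\otimes\C\simeq
K(X_0)\otimes_{K(\C)}\C .
\]
\end{theorem}

\begin{corollary}
For every $q\in\C^*$, roots of unity included,
\[
K_0(\ca_q)\cong K_0(X)\qquad\mbox{and}\qquad
\HP_j(\ca_q)\cong\bigoplus_{i\in\Z}H^{j+2i}(X).
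\]
\end{corollary}

\begin{proof}
Take $\Gamma=0$. By Theorem~\ref{compare}, neither $M_q(A_R(\Sigma))$ nor
$\HP(\ca_q)$ depends on $q$. The spectrum $K(\ca_q)$ is connective, by
Proposition~\ref{structure}; so $\pi_0M_q(A_R(\Sigma))=K_0(\ca_q)$. The periodic
cyclic homology of the smooth algebra $\ca_1$ is its periodised de Rham
cohomology.
\end{proof}

\section{Hochschild cohomology and the cohomology of cluster varieties.}

It remains to identify the right hand side of the equivalence in
Theorem~\ref{compare}, and then to restore the centre. Let $c$ be the rank of
$\rad$, and write $N-c=2r$. This is the dimension of $X_0$.

\subsection{The variety $X_0$.}

The induction of Proposition~\ref{reduction} has a geometric form at $q=1$. A
splitting pair covers $X_0$ by two open sets. For an elementary algebra $A$,
Lemma~\ref{step} identifies the divisor $\{x=0\}$ of $\mathrm{Spec}\,A$ with the
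smooth variety $\mathbb{A}^1\times\mathrm{Spec}\,\overline{F}$. Thus, $X_0$ is
reached from algebraic tori by finitely many Mayer-Vietoris and Gysin sequences.
In particular, its rational motive lies in the triangulated category
$\mathrm{DMT}$ generated by the Tate motives $\Q(p)$. Decompositions of this
kind are used in \cite{ls,gls}, and for motives by Hlavinka, \cite{hla}. Set
\[
h^{i,p}:=\dim\gr^W_{2p}H^i(X_0),
\]
where $W$ is the weight filtration.

\begin{lemma}\label{weights}
We have $\dim H^i(X_0)=\sum_ph^{i,p}$ and
$\dim\pi_j\big(K(X_0)\otimes_{K(\C)}\C\big)=\sum_ph^{2p-j,p}$.
\end{lemma}

\begin{proof}
By \cite[Section 1]{lev}, an object of $\mathrm{DMT}$ has a finite weight
filtration whose $p$th factor is a finite sum of shifts of $\Q(p)$. Apply the
Hodge realisation, \cite{hub}, to this filtration of the motive of $X_0$. As
$\gr^W$ is exact, $H^*(X_0)$ has only even weights, and $\Q(p)[i]$ occurs exactly
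$h^{i,p}$ times in the $p$th factor. This gives the first formula.

Rational $K$-theory is represented on rational motives by the ring spectrum
$\mathrm{KGL}_\Q$, see \cite[Chapters 13, 14 and 16]{cd}. Hence
\[
\Phi(-):=\mathrm{map}(-,\mathrm{KGL}_\Q)\otimes_{K(\C)}\C
\]
is an exact contravariant functor on $\mathrm{DMT}$, whose value on the motive
of $X_0$ is $K(X_0)\otimes_{K(\C)}\C$. By Bott periodicity, $\Phi(\Q(p)[i])$ is
$\C$, placed in homological degree $2p-i$. Consequently,
\[
\dim\pi_j\big(K(X_0)\otimes_{K(\C)}\C\big)\leq\sum_ph^{2p-j,p}.
\]
Summed over $j$, the right hand side is $\dim H^*(X_0)$. So is the left hand
side, because $\mathrm{ch}$ is an equivalence at $q=1$. Hence equality holds for
every $j$.
\end{proof}

The next lemma is the curious Lefschetz symmetry, which is proved for Louise
seeds in \cite{ls} and for braid varieties in \cite{glss,gls}. We check that the
argument of \cite{ls} applies in our setting.

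\begin{lemma}\label{curious}
The variety $X_0$ is a symplectic leaf of $X$, and $h^{i,p}=h^{i+2r-2p,\,2r-p}$
for all $i$ and $p$.
\end{lemma}

\begin{proof}
Identify a vector $m$ with the form $d\log Y^m$. The inverse of a nondegenerate
form $\Lambda$ then becomes a closed $2$-form $\gamma$ on the corresponding
torus. Up to a fixed scalar, $\gamma$ is inverse to the Poisson structure
obtained from commutators at $t=1$. Hence the rational form $\gamma$ on $X_0$
does not depend on the seed.

Consider an elementary algebra $A$ at $q=1$, with nondegenerate form. Let $U$ be
the orthogonal of $e_n$ and $b_n$ in $L\otimes\Q$. Then $\gamma$ is the sum of an
element $\gamma_U$ of $\bigwedge^2U$ and a scalar multiple of
\[
d\log x\wedge d\log y=\frac{dx\wedge dz}{\kappa y}.
\]
The latter form is regular, and restricts to zero on $\{x=0\}$. Monomials with
exponent in $\ker p_n$ are units at the generic points of $\{x=0\}$, and $U$
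maps isometrically onto $(\ker p_n/\Z b')\otimes\Q$. Hence $\gamma$ has no pole
along $\{x=0\}$, and its restriction is the pull-back of the corresponding form
on each component of $\mathrm{Spec}\,\overline{F}$. The same holds for every
$x_i$; so $\gamma$ is regular on the smooth variety $\mathrm{Spec}\,A$. It
follows that $\gamma$ is regular on $X_0$. Thus $X_0$, which is a connected
closed Poisson subvariety of $X$, is a symplectic leaf.

Regard $\gamma$ as an element of $\gr^W_4H^2$. We claim that, for $p\leq r$,
\[
\gamma^{r-p}:\gr^W_{2p}H^i\longrightarrow\gr^W_{2(2r-p)}H^{i+2r-2p}
\]
is bijective. For a torus, this is the Lefschetz isomorphism in the exterior
algebra of a symplectic vector space. The Mayer-Vietoris and Gysin sequences
remain exact on applying $\gr^W$, and commute with multiplication by $\gamma$.
In the Gysin sequence, the term coming from $\mathrm{Spec}\,\overline{F}$ has
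$r-1$ and $p-1$ in place of $r$ and $p$; so the exponent $r-p$ is unchanged. The
claim follows by induction and the five lemma. It gives the stated symmetry for
$p\leq r$, and hence for all $p$.
\end{proof}

\subsection{Hochschild cohomology of $\overline{\ca}_q$ and $\ca_q$.}

\begin{theorem}\label{main}
Let $\Sigma$ be a weakly Louise quantum seed, and suppose that $q\in\C^*$ is not
a root of unity.
\begin{enumerate}
\item $\ca_q$ and $\overline{\ca}_q$ are Noetherian domains, and are Calabi-Yau
of dimensions $N$ and $N-c$, respectively.
\item For all $j$,
\[
\HH_j(\overline{\ca}_q)\cong\bigoplus_p\gr^W_{2p}H^{2p-j}(X_0)
\qquad\mbox{and}\qquad
\HH^j(\overline{\ca}_q)\cong H^j(X_0).
\]
\item $\HH^j(\ca_q)$ is a free module over the centre $Z=\C[\rad]$, of rank
\[
\sum_{a=0}^c\binom{c}{a}\dim H^{j-a}(X_0).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The first part is contained in Proposition~\ref{structure} and Theorem~\ref{cy}.
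The formula for homology follows from Theorem~\ref{compare} and
Lemma~\ref{weights}. By Van den Bergh duality, \cite{vdb}, we have
$\HH^j(\overline{\ca}_q)\cong\HH_{2r-j}(\overline{\ca}_q)$. By
Lemma~\ref{curious}, this space has dimension
\[
\sum_ph^{2p-2r+j,\,p}=\sum_ph^{j,\,2r-p}=\dim H^j(X_0).
\]

For the third part, note that the span of the $b_i$ meets $\rad$ trivially, by
(\ref{compat}). Choose a saturated sublattice $L'$ that contains the $b_i$ and
is complementary to $\rad$ over $\Q$. All cluster variables are homogeneous for
the grading of the torus by $L/L'$; so $\ca_q$ is graded by this group. The
lattice $\rad$ embeds in $L/L'$ with finite index. Hence
$\widetilde{Z}:=\C[L/L']$ is a finite, free, \'etale extension of $Z$. The sum of
the components of $\ca_q$, taken over representatives of the cosets of $\rad$ in
$L/L'$, generates $\ca_q$ freely over $Z$ and maps bijectively onto
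$\overline{\ca}_q$. Thus, the rule $a\mapsto\overline{a}\otimes\deg a$, for
homogeneous $a$, defines an isomorphism of $\widetilde{Z}$-algebras
\[
B:=\ca_q\otimes_Z\widetilde{Z}\ \cong\ \overline{\ca}_q\otimes_\C\widetilde{Z}.
\]

As the extension is \'etale, the bimodule $B^e\otimes_{\ca_q^e}\ca_q$ is the
direct sum of $B$ and of a bimodule whose support over
$\widetilde{Z}\otimes\widetilde{Z}$ is disjoint from the diagonal. Hence
$\HH^j(B)\cong\Ext^j_{\ca_q^e}(\ca_q,B)\cong\HH^j(\ca_q)\otimes_Z\widetilde{Z}$.
The K\"unneth formula now gives
\[
\HH^j(\ca_q)\otimes_Z\widetilde{Z}\cong
\bigoplus_a\HH^{j-a}(\overline{\ca}_q)\otimes\HH^a(\widetilde{Z}),
\]
and $\HH^a(\widetilde{Z})$ is free of rank $\binom{c}{a}$ over $\widetilde{Z}$.
By faithfully flat descent, $\HH^j(\ca_q)$ is a finitely generated projective
$Z$-module of the stated rank. It is free, since $Z$ is a Laurent polynomial
ring, \cite{swan}.
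\end{proof}

\begin{corollary}
Let $\Sigma$ be an acyclic, Louise or sink-recurrent quantum seed with $\Lambda$
nondegenerate. Then $\HH^j(\ca_q)\cong H^j(X)$ for all $j$ and for every
$q\in\C^*$ that is not a root of unity.
\end{corollary}

For example, take a seed of rank two without frozen variables, whose classical
exchange relations are $x_1x_1'=1+x_2^a$ and $x_2x_2'=1+x_1^b$, with $a,b\geq1$.
The complement of the initial torus in $X$ consists of $a+b$ disjoint affine
lines. The Gysin sequence shows that $\HH^0(\ca_q)$, $\HH^1(\ca_q)$ and
$\HH^2(\ca_q)$ have dimensions $1$, $0$ and $a+b-1$, whenever $q$ is not a root
of unity.

\begin{thebibliography}{99}

\bibitem{bz} A Berenstein and A Zelevinsky, {\em Quantum cluster algebras}, Adv
Math 195 (2005), 405-455

\bibitem{bgt} A J Blumberg, D Gepner and G Tabuada, {\em Uniqueness of the
multiplicative cyclotomic trace}, Adv Math 260 (2014), 191-232

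\bibitem{cd} D-C Cisinski and F D\'eglise, {\em Triangulated categories of mixed
motives}, Springer Monographs in Mathematics, Springer, 2019

\bibitem{ct} D-C Cisinski and G Tabuada, {\em Symmetric monoidal structure on
non-commutative motives}, J K-Theory 9 (2012), 201-268

\bibitem{gls} P Galashin, T Lam and M Sherman-Bennett, {\em Braid variety
cluster structures, II: general type}, posted at arXiv:2301.07268

\bibitem{glss} P Galashin, T Lam, M Sherman-Bennett and D E Speyer, {\em Braid
variety cluster structures, I: 3D plabic graphs}, posted at arXiv:2210.04778

\bibitem{gj} E Getzler and J D S Jones, {\em The cyclic homology of crossed
product algebras}, J Reine Angew Math 445 (1993), 161-174

\bibitem{goo} T G Goodwillie, {\em Cyclic homology, derivations, and the free
loopspace}, Topology 24 (1985), 187-215

\bibitem{gra} D R Grayson, {\em The $K$-theory of semilinear endomorphisms}, J
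Algebra 113 (1988), 358-372

\bibitem{hla} J Hlavinka, {\em Chow vanishing and motives of cluster varieties},
posted at arXiv:2609.19744

\bibitem{hod} T J Hodges, {\em Noncommutative deformations of type-A Kleinian
singularities}, J Algebra 161 (1993), 271-290

\bibitem{hub} A Huber, {\em Realization of Voevodsky's motives}, J Algebraic
Geom 9 (2000), 755-799; {\em Corrigendum}, J Algebraic Geom 13 (2004), 195-207

\bibitem{ls} T Lam and D E Speyer, {\em Cohomology of cluster varieties. I.
Locally acyclic case}, Algebra Number Theory 16 (2022), 179-230

\bibitem{llo} S Launois, S A Lopes and I Oppong, {\em Derivations and Hochschild
cohomology of quantum nilpotent algebras}, posted at arXiv:2505.06205

\bibitem{lev} M Levine, {\em Tate motives and the vanishing conjectures for
algebraic $K$-theory}, in Algebraic $K$-theory and algebraic topology, Kluwer,
1993, 167-188

\bibitem{ll} H Liu and T Liu, {\em Motivic mirror symmetry for sink-recurrent
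cluster varieties}, posted at arXiv:2611.12863

\bibitem{lww} L-Y Liu, S Wang and Q-S Wu, {\em Twisted Calabi-Yau property of
Ore extensions}, J Noncommut Geom 8 (2014), 587-609

\bibitem{mr} J C McConnell and J C Robson, {\em Noncommutative Noetherian
rings}, Graduate Studies in Mathematics 30, Amer Math Soc, 2001

\bibitem{mul} G Muller, {\em Locally acyclic cluster algebras}, Adv Math 233
(2013), 207-247

\bibitem{mul2} G Muller, {\em Skein and cluster algebras of marked surfaces},
Quantum Topol 7 (2016), 435-503

\bibitem{nr} A Neeman and A Ranicki, {\em Noncommutative localisation in
algebraic $K$-theory I}, Geom Topol 8 (2004), 1385-1425

\bibitem{nt} R Nest and B Tsygan, {\em Algebraic index theorem}, Comm Math Phys
172 (1995), 223-262

\bibitem{ssv} A Solotar, M Su\'arez-Alvarez and Q Vivas, {\em Hochschild
homology and cohomology of generalized Weyl algebras: the quantum case}, Ann
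Inst Fourier 63 (2013), 923-956

\bibitem{swan} R G Swan, {\em Projective modules over Laurent polynomial rings},
Trans Amer Math Soc 237 (1978), 111-120

\bibitem{tv} G Tabuada and M Van den Bergh, {\em The Gysin triangle via
localization and $\mathbb{A}^1$-homotopy invariance}, Trans Amer Math Soc 370
(2018), 421-446

\bibitem{tow} M Towers, {\em Poisson and Hochschild cohomology and the
semiclassical limit}, J Noncommut Geom 9 (2015), 665-696

\bibitem{vdb} M Van den Bergh, {\em A relation between Hochschild homology and
cohomology for Gorenstein rings}, Proc Amer Math Soc 126 (1998), 1345-1348;
{\em Erratum}, 130 (2002), 2809-2810

\bibitem{wam} M Wambst, {\em Hochschild and cyclic homology of the quantum
multiparametric torus}, J Pure Appl Algebra 114 (1997), 321-329

\bibitem{wei} C A Weibel, {\em Homotopy algebraic $K$-theory}, Contemp Math 83
(1989), 461-488

\end{thebibliography}
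\end{document}
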